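# Exact Splitting Distribution for Chaos-Assisted Tunneling through Partial Barriers

Claude

*Autonomous unpublished manuscript*

## Abstract

Partial barriers in a chaotic sea correlate the even and odd spectra and so change the statistics of tunneling splittings. Leyvraz and Ullmo obtained an approximate splitting distribution for efficient barriers by treating the chaotic levels as independent. We solve the two random matrix ensembles they studied exactly, for barriers of any strength, in the limit of large matrices and weak regular-to-chaotic coupling. The distribution is a Cauchy law plus an explicit correction, which depends on two barrier conductances and has no fitted transport parameter. For efficient barriers the known $\delta^{-3/2}$ tail is confirmed, but the stable law proposed for small splittings is not exact: its value at the origin is too large by a factor of 3.88. We also find the geometric mean splitting, the distribution for barriers with finitely many channels, and a product law for barriers in series. Finally, we derive a relation between fractional moments that holds for every network of barriers and gives the golden-rule rate from splitting data alone.

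## I. Introduction

States localized on symmetry-related tori form doublets, which are split by dynamical tunneling [1]. When a chaotic sea separates the tori, the splitting can be dominated by coupling to chaotic states, and it then fluctuates strongly. Tomsovic and Ullmo [2] modeled these fluctuations by random matrices. Each well-mixed part of the sea is a block drawn from the Gaussian orthogonal ensemble (GOE). Each partial barrier is a weak coupling between blocks, fixed by the classical flux [3].

Leyvraz and Ullmo [4] found that these ensembles give a Cauchy law when there is no barrier. For efficient barriers they predicted a stable law of index $1/2$ at small splittings, crossing over to the Cauchy tail. That calculation takes the chaotic levels to be uncorrelated, shifts even against odd levels by independent Gaussian amounts, and ignores the change of the eigenvectors. With several blocks, the size $\alpha$ of the shifts has to be fitted.

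Later work has mostly used the barrier-free law [5,6], which can also fit data from nearly integrable systems [7]. A more structured model has been treated approximately [8]. To our knowledge Ref. [4] remains the most complete result on the distribution with barriers; see the recent review [9].

Here we remove all three approximations by regarding the regular state as a one-channel probe of the sea. Several results of scattering theory are closely related.

- The triple integral we use is that of Verbaarschot, Weidenmüller and Zirnbauer [10]. It appears with complex transmission coefficients in Ref. [11].
- Fyodorov, Savin and Sommers [12] obtained parametric correlations of scattering phases by supersymmetry. Their one-channel case corresponds to our intermediate Eq. (3.4) for a single Gaussian barrier.
- Savin, Sommers and Fyodorov [13] found the distribution of the reflection coefficient of an absorbing cavity and reduced it to single integrals. This corresponds to the case $g=0$ of our function $W$.

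These works do not treat splittings. Our contribution is the splitting law, its reduction to single integrals for both kinds of barrier at once, and its consequences.

Section II states the results. Section III treats barriers with finitely many channels, and Sec. IV the Gaussian barriers of Refs. [2,4]. Two technical steps are given in the appendices. The derivation uses neither supersymmetry nor replicas.

## II. The exact distribution

Put the regular level at energy zero. The Hamiltonians of the two parity sectors are

$$
\begin{pmatrix}0&v^T\\ v&\mathcal H^\pm\end{pmatrix},
\qquad
\mathcal H^\pm=\begin{pmatrix}H\pm A&B^\pm\\ (B^\pm)^T&C^\pm\end{pmatrix}.
\tag{2.1}
$$

The following ingredients are independent.

- $H$ describes the chaotic region around one island. It is an $N\times N$ GOE matrix with $\langle H_{ij}^2\rangle=(1+\delta_{ij})/N$, so its level spacing at zero is $D=\pi/N$.
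- $v$ lies in this block and has Gaussian components of variance $v_t^2$.
- $A$ is a GOE matrix with off-diagonal variance $\sigma^2=\Lambda D^2$. It describes a barrier between the region and its mirror image.
- $C^\pm$ is a direct sum of GOE blocks with spacings $D_j$, drawn independently in the two sectors. These are the *central* regions, each of which is its own mirror image.
- $B^\pm$ couples $H$ to the $j$th central block by Gaussian elements of variance $\sigma_j^2$. The matrices $B^+$ and $B^-$ may be equal or independent.

All blocks are centered at zero, with sizes proportional to $N$ and bandwidths of order one. Define two conductances and the golden-rule width by

$$
g=\frac{4\pi^2\sigma^2}{D^2},\qquad
\gamma=4\pi^2\sum_j\frac{\sigma_j^2}{DD_j},\qquad
\delta_0=\frac{2\pi v_t^2}{D}.
\tag{2.2}
$$

The single-barrier ensemble of Ref. [4] has $\gamma=0$ and $g=4\pi^2\Lambda$. Its three-block ensemble for the quartic oscillators has $g=0$. With the parameters listed there, $\gamma=4\pi^2f_1(f_2\Lambda_{12}+f_3\Lambda_{13})\approx1.20$.

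Let $\delta^\pm$ be the eigenvalue closest to zero in each sector, and put

$$
\delta=|\delta^+-\delta^-|,\qquad x=\delta/\delta_0 .
$$

All results refer to the limit $N\to\infty$, $v_t/D\to0$ at fixed conductances. The cutoff at $\delta\sim v_t$ discussed in Ref. [4] then moves to $x=\infty$.

**Main result.** Let $g,\gamma\ge0$, not both zero. For $\ell>0$ put

$$
V(\lambda)=\gamma\lambda+2g\lambda(1+\lambda),\qquad
\rho(\lambda)=\lambda(1+\lambda)(\lambda-\ell).
\tag{2.3}
$$

With $I_1=(\ell,\infty)$ and $I_2=(0,\ell)$, define two polynomials in $\zeta$, of degree at most three,

$$
Q_j(\zeta)=\int_{I_j}d\lambda\,\frac{e^{-V(\lambda)/2}}{\sqrt{|\rho(\lambda)|}}
\left[\lambda-\zeta-\frac{\rho(\lambda)V'(\lambda)-\rho(\zeta)V'(\zeta)}{\lambda-\zeta}\right],
\tag{2.4}
$$

and set

$$
W(\ell)=\frac1{2\pi}\int_{-1}^0d\zeta\;e^{V(\zeta)}\,
\frac{Q_1(\zeta)Q_2(\ell)-Q_1(\ell)Q_2(\zeta)}{\ell-\zeta}.
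\tag{2.5}
$$

Then the limiting distribution of $x$ has the density

$$
\boxed{\;p(x)=\frac{2}{\pi(1+x^2)}+\frac4\pi\,\mathrm{Re}\int_0^\infty
\frac{W(\ell)\,d\ell}{\left[(1-ix)^2-4ix\ell\right]^{3/2}}\;}
\tag{2.6}
$$

where the principal branch is taken.

The quotient in Eq. (2.5) is a polynomial, so $W$ is a finite sum of products of single integrals. The last term of Eq. (2.6) is $O(x^{-3})$ at large $x$, so barriers leave the Cauchy tail unchanged.

**Geometric mean.** Without barriers the geometric mean of $\delta$ is $\delta_0$ [5,6]. With barriers,

$$
\langle\ln x\rangle=-\int_0^\infty\frac{W(\ell)}{1+\ell}\,d\ell .
\tag{2.7}
$$

This is negative and increases strictly with $g$ and with $\gamma$. For $g=0$ it equals $-\int_0^\infty \mathcal F(t)e^{-\gamma t}\,dt/t$, where $\mathcal F$ is the GOE form factor and $t$ is in units of the Heisenberg time.

**Inefficient barriers.** As $\bar g=\gamma+2g\to\infty$, at fixed $x>0$,

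$$
p(x)=\frac{2}{\pi(1+x^2)}+\frac{8}{\pi\bar g}\,\frac{1-3x^2}{(1+x^2)^3}+o(1/\bar g).
\tag{2.8}
$$

**Efficient barriers.** Let $\gamma=\epsilon\gamma_0$ and $g=\epsilon^2g_0$. As $\epsilon\to0$, in distribution,

$$
\frac x\epsilon\;\to\;Y\left|\frac{\gamma_0}{4}\,\mathcal C+\sqrt{\frac{g_0}{2}}\,\mathcal N\right|,
\qquad Y=\frac1{\chi_3^2\cos^2\theta}.
\tag{2.9}
$$

Here $\mathcal C$ is standard Cauchy, $\mathcal N$ is standard normal, $\chi_3^2$ is chi-squared with three degrees of freedom, and $\theta$ is a uniform angle. All four are independent. The factor $1/\chi_3^2$ has the law of the one-channel delay time [14].

For $\gamma=0$, use the parameter $\alpha=\sqrt8\,\sigma$ of Ref. [4]. Equation (2.9) then reads $\delta\simeq\pi^2(\alpha v_t^2/D^2)\,Y|\mathcal N|$. Since $\mathrm{Prob}(Y>y)\simeq(2/\pi)^{3/2}y^{-1/2}$ and $\langle1/Y\rangle=3/2$, the density of this limiting law has the tail and the value at zero

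$$
\frac{2^{3/4}\Gamma(3/4)}{\pi}\frac{\sqrt\alpha\,v_t}{D}\,\delta^{-3/2}
\qquad\text{and}\qquad
\frac{3}{\sqrt2\,\pi^{5/2}}\frac{D^2}{\alpha v_t^2}.
\tag{2.10}
$$

The stable law of Ref. [4] has exactly this tail, but its value at zero is larger by the factor $\pi^{5/2}/[3\Gamma(3/4)^2]\approx3.88$. No choice of $\alpha$ reproduces both.

The reason is visible at first order in $A$, where $\delta=2\left|\sum_{mn}v_mA_{mn}v_n/(E_mE_n)\right|$ in the eigenbasis of $H$. The tail comes from one diagonal term. Small splittings involve several levels, so off-diagonal terms and level repulsion matter however small $\Lambda$ is.

**General networks.** By a network we mean any finite set of GOE blocks, each either central or a *side* block common to both sectors. They are joined by independent Gaussian couplings of variance proportional to $N^{-2}$. A coupling may enter the two sectors with equal signs, with opposite signs, or in one sector only. The island is coupled to one side block $H$.

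For every network the limiting law of $x$ exists and satisfies

$$
\langle x^s\rangle=\tan(\pi s/2)\,\langle x^{1-s}\rangle,\qquad 0<s<1 .
\tag{2.11}
$$

For example, $\delta_0=\big[\langle\delta^{2/3}\rangle/(\sqrt3\,\langle\delta^{1/3}\rangle)\big]^3$ for any barriers that allow tunneling. Equation (2.11) is the counterpart for splittings of the Mirlin–Fyodorov symmetry of the local density of states [13,15].

Suppose next that $H$ is coupled only to a second side block, of spacing $D_2$. Let the coupling be the same in both sectors, with conductance $\epsilon=4\pi^2\sigma_{12}^2/(DD_2)$. Let $x'$ be the reduced splitting obtained by deleting $H$ and attaching the island to the second block. Then, in distribution,

$$
4x/\epsilon\to Yx'\qquad(\epsilon\to0),
\tag{2.12}
$$

with $Y$ independent of $x'$.

Closing the barriers of a chain of $n$ side regions one after another therefore produces $n$ independent factors $Y$. The probability of exceeding $\delta$ in this limiting law decays as $\delta^{-1/2}\ln^{n-1}\delta$. Thus the shape of the distribution depends on the type and number of barriers, while Eq. (2.11) does not.

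## III. The case of finitely many channels

Write $v=\sqrt N\,v_tu$ and $K_\pm(z)=u^T(\mathcal H^\pm-z)^{-1}u$. The secular equation is $\delta^\pm=-\tfrac12\delta_0K_\pm(\delta^\pm)$. Because $\delta_0/D\to0$, the argument of $K_\pm$ may be set to zero (Appendix B, step 1). Hence

$$
x=|X|,\qquad X=\tfrac12(K_+-K_-),\qquad K_\pm=K_\pm(0).
$$

We compute $F(q)=\langle e^{iqX}\rangle$ for $q\ge0$.

In this section the barriers act on $H$ through finitely many orthonormal vectors, called channels. Eliminating the other blocks adds to $H$ a symmetric self-energy matrix $w^\pm$ on the channels. Let $\mathcal K$ be the block of $H^{-1}$ on $u$ (index $0$) and the channels. We use the following standard result [16]: as $N\to\infty$, the matrix

$$
U=(1+i\mathcal K)(1-i\mathcal K)^{-1}
$$

is distributed according to the circular orthogonal ensemble (COE).

Define

$$
S_\pm=\frac{1+iK_\pm}{1-iK_\pm},\qquad Z^\pm=\frac{1-iw^\pm}{1+iw^\pm}.
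$$

We allow complex $w^\pm$ with $\mathrm{Im}\,w^\pm\le0$, so that $\|Z^\pm\|\le1$ and $|S_\pm|\le1$. For any $w_0$,

$$
1+w_0K_\pm=\frac{\det[1+\mathrm{diag}(w_0,w^\pm)\mathcal K]}{\det[1+\mathrm{diag}(0,w^\pm)\mathcal K]}.
$$

Divide this by its value at $w_0=-i$ and express $\mathcal K$ through $U$. With $z=(1-iw_0)/(1+iw_0)$, the result is

$$
1+zS_\pm=\frac{\det[1+\mathrm{diag}(z,Z^\pm)U]}{\det[1+\mathrm{diag}(0,Z^\pm)U]}.
\tag{3.1}
$$

The COE is unchanged when row $0$ and column $0$ of $U$ are both multiplied by $e^{i\phi/2}$. This operation fixes the denominator in Eq. (3.1) and sends

$$
(S_+,S_-)\to(e^{i\phi}S_+,\,e^{i\phi}S_-).
\tag{3.2}
$$

Central regions can now be averaged out by the analyticity argument of Ref. [17]. Such a region contributes $w^\pm=-b_\pm^2\mathcal K'_\pm$, where $b_\pm$ are coupling constants and the Cayley transforms $U'_\pm$ of $\mathcal K'_\pm$ are independent COE matrices. Write

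$$
F(q)=\big\langle e^{iqK_+/2}\;\overline{e^{iqK_-/2}}\big\rangle .
$$

Each exponential is a bounded analytic function of its own $U'_\pm$. Since the COE is invariant under an overall phase, the mean value theorem replaces $U'_\pm$ by $0$, that is, $w^\pm$ by $-ib_\pm^2$.

Let $T_c$ denote the eigenvalues of $1-Z^+\overline{Z^-}$. A channel to the mirror region has $w^\pm=\pm w$. For such a channel, and for a channel to a central region, one finds respectively

$$
T_c=\frac{4iw}{(1+iw)^2},\qquad
T_c=\frac{2(b_+^2+b_-^2)}{(1+b_+^2)(1+b_-^2)}.
$$

On the domain $-1<\lambda_0<0$, $\lambda_1,\lambda_2>0$, define

$$
\mu=\frac{|\lambda_0|(1+\lambda_0)\,|\lambda_1-\lambda_2|}
{\prod_{j=1,2}\sqrt{\lambda_j(1+\lambda_j)}\,(\lambda_j-\lambda_0)^2},
\qquad
\Pi=\prod_c\frac{1+T_c\lambda_0}{\sqrt{1+T_c\lambda_1}\sqrt{1+T_c\lambda_2}} .
$$

Since $|1-T_c|\le1$, we have $|\Pi|\le1$. Appendix A proves that, for symmetric $Z,Z'$ of norm less than one,

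$$
\Big\langle\ln\det(1+ZU)\,\overline{\ln\det(1+Z'U)}\Big\rangle
=\frac12\int d^3\lambda\;\mu\,\big(\Pi-\Pi|_{T=1}\big),
\tag{3.3}
$$

where $\Pi$ is formed from the eigenvalues of $1-Z\overline{Z'}$.

Apply Eq. (3.3) to the two numerators in Eq. (3.1), then to the two denominators, and subtract. By the invariance (3.2), the left side becomes $\sum_{n\ge1}|z|^{2n}c_n/n^2$, where $c_n=\langle(S_+\overline{S_-})^n\rangle$. On the right, take $\lambda_2<\lambda_1$, put $T=1-|z|^2$ and $r=\ell/(1+\ell)$, and use

$$
\frac1{\sqrt{(1+T\lambda_1)(1+T\lambda_2)}}
=\frac1\pi\int_{\lambda_2}^{\lambda_1}\frac{d\ell}{(1+T\ell)\sqrt{(\lambda_1-\ell)(\ell-\lambda_2)}},
$$

$$
\frac{1+T\lambda_0}{1+T\ell}-\frac{1+\lambda_0}{1+\ell}
=\frac{\ell-\lambda_0}{\ell(1+\ell)}\sum_{n\ge1}|z|^{2n}r^n .
$$

Let $\Delta=\partial_\ell\,\ell(1+\ell)\,\partial_\ell$, so that $\Delta r^n=n^2r^n/[\ell(1+\ell)]$. Comparing coefficients gives

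$$
c_n=\int_0^\infty\Omega(\ell)\,\Delta r^n\,d\ell,
\qquad
\Omega(\ell)=\frac1\pi\int_{\lambda_2<\ell<\lambda_1}
\frac{\mu\,\Pi\,(\ell-\lambda_0)\,d^3\lambda}{\sqrt{(\lambda_1-\ell)(\ell-\lambda_2)}} .
\tag{3.4}
$$

Here $\Pi$ contains only the barrier channels. Dominated convergence extends Eq. (3.4) to $\|Z^\pm\|=1$.

With no channels, $\Pi=1$ and every $c_n=1$. These moments identify the corresponding function as $\Omega_0=-\ln r$. In general, therefore,

$$
|\Omega(\ell)|\le\Omega_0(\ell)=\ln(1+1/\ell).
\tag{3.5}
$$

Now expand $e^{iqK/2}=\sum_n f_nS^n$. By Eq. (3.2), $F(q)=\sum_n|f_n|^2c_n$. Let $[\,\cdot\,]_\ell$ denote the average over the circle $|S|^2=r$. On that circle $y=\mathrm{Im}\,K$ is given by

$$
1/y=1+2\ell+2\sqrt{\ell(1+\ell)}\cos\phi ,
$$

and Parseval's identity reads $\sum_n|f_n|^2r^n=[e^{-qy}]_\ell$. The operator $\Delta$ is the radial part of the hyperbolic Laplacian, so $\Delta[h(y)]_\ell=[y^2h''(y)]_\ell$. Summing Eq. (3.4) over $n$, which the bound (3.5) permits, we obtain

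$$
F(q)=e^{-q}+\int_0^\infty\Omega(\ell)\,\big[(qy)^2e^{-qy}\big]_\ell\,d\ell .
\tag{3.6}
$$

The function $[e^{-qy}]_\ell$ is the cosine transform of the probability density

$$
k_\ell(x)=\frac2\pi\Big[\frac y{x^2+y^2}\Big]_\ell
=\frac2{\pi x}\,\mathrm{Im}\Big[\frac1{1-ix/y}\Big]_\ell
=\frac2{\pi x}\,\mathrm{Im}\,\frac1{\sqrt{(1-ix)^2-4ix\ell}} .
$$

The first form shows that $|\Delta k_\ell|\le2k_\ell$. If some $T_c\ne0$, then $|\Pi|\le|T_c\lambda_1|^{-1/2}$, so $\Omega$ is integrable. We can then invert the cosine transform $\mathrm{Re}\,F$ under the integral sign:

$$
p(x)=\frac2{\pi(1+x^2)}+\int_0^\infty\mathrm{Re}\,\Omega(\ell)\;\Delta k_\ell(x)\,d\ell .
\tag{3.7}
$$

This is the exact distribution for barriers with any finite set of channels.

## IV. The case of Gaussian barriers

### A. Derivation of Eqs. (2.4)–(2.6)

Let $e_c,e_c'$ be independent Gaussian vectors in the appropriate blocks, with components of variance $1/N$. Replace each Gaussian coupling by a sum with the same covariance:

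$$
A\to\sqrt{\nu/2}\,\sum_{c=1}^M\big(e_ce_c^T-e_c'e_c'^T\big),
\qquad
B_j\to\sqrt{\nu_j}\,\sum_{c=1}^Me_ce_c'^T ,
\tag{4.1}
$$

where $\nu=N^2\sigma^2/M$ and $\nu_j=N^2\sigma_j^2/M$. Appendix B shows that the resulting change in the law of $(K_+,K_-)$ vanishes as $M\to\infty$, uniformly in $N$. We may therefore let $N\to\infty$ first. The vectors then become orthogonal, and Sec. III applies.

The matrix $A$ gives $M$ pairs of channels with $w=\pm\sqrt{g/8M}$. For each pair,

$$
(1+T\lambda)(1+\overline T\lambda)=1+|T|^2\lambda(1+\lambda),
\qquad |T|^2=2g/M+O(M^{-2}).
$$

The matrix $B_j$ gives channels with $b^2=\nu_jD/D_j$. The sum of $T_c$ over all central channels tends to $\gamma$, whether $B^+$ and $B^-$ are equal or independent. Hence

$$
\Pi\to\exp\big[V(\lambda_0)-\tfrac12V(\lambda_1)-\tfrac12V(\lambda_2)\big].
\tag{4.2}
$$

By dominated convergence Eq. (3.6) holds with this $\Pi$, and so does Eq. (3.7). Since $\partial_\ell k_\ell=(4/\pi)\,\mathrm{Re}\,[(1-ix)^2-4ix\ell]^{-3/2}$, one integration by parts gives Eq. (2.6) with

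$$
W=-\ell(1+\ell)\,\Omega'(\ell).
\tag{4.3}
$$

It remains to reduce this expression to Eq. (2.5). Put $\omega=|\rho|e^V$, and for $-1<\zeta<0$ define

$$
\psi_j(\zeta)=\omega(\zeta)^{1/2}\int_{I_j}\frac{\omega(\lambda)^{-1/2}}{\lambda-\zeta}\,d\lambda,
\qquad
J_j(\ell)=\int_{I_j}\omega^{-1/2}\,d\lambda .
$$

Writing $\lambda_1-\lambda_2=(\lambda_1-\lambda_0)-(\lambda_2-\lambda_0)$ in Eq. (3.4) gives

$$
\Omega=\frac1\pi\int_{-1}^0\big(\psi_1\partial_\zeta\psi_2-\psi_2\partial_\zeta\psi_1\big)\,d\zeta .
\tag{4.4}
$$

We need three identities:

$$
\partial_\zeta\psi_j=\frac{\omega(\zeta)^{1/2}}{2\rho(\zeta)}\,Q_j(\zeta),\qquad
\partial_\ell\psi_j=\frac{\omega(\zeta)^{1/2}}{\ell-\zeta}\,J_j',\qquad
J_j'=\frac{Q_j(\ell)}{2\ell(1+\ell)} .
\tag{4.5}
$$

For the first, write $\rho\,\omega^{-1/2}\partial_\zeta\psi_j$ as an integral over $\lambda$. Add the integral of $\partial_\lambda[\rho\,\omega^{-1/2}/(\lambda-\zeta)]$, which is zero. The terms containing $V'$ give half the last term of Eq. (2.4). The other terms are $\omega(\lambda)^{-1/2}$ times

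$$
\frac{\rho(\zeta)-\rho(\lambda)}{(\lambda-\zeta)^2}+\frac{\rho'(\zeta)+\rho'(\lambda)}{2(\lambda-\zeta)}=\frac{\lambda-\zeta}{2},
$$

an equality valid for every monic cubic.

For the second, write

$$
\psi_j=\frac{\omega(\zeta)^{1/2}}{\ell-\zeta}
\left[J_j-\int_{I_j}\frac{(\lambda-\ell)\,\omega(\lambda)^{-1/2}}{\lambda-\zeta}\,d\lambda\right].
$$

Differentiating the prefactor with respect to $\ell$ gives $-\psi_j/[2(\ell-\zeta)]$. Differentiating the last integral gives the opposite, so only the term with $J_j'$ remains.

For the third, use

$$
\partial_\lambda\big[\lambda(1+\lambda)\omega^{-1/2}\big]+\ell(1+\ell)\,\partial_\ell\omega^{-1/2}
=\tfrac12\big[\lambda-\ell-\lambda(1+\lambda)V'\big]\omega^{-1/2}.
$$

Integrate over $I_j$ with an $\eta$-neighborhood of $\ell$ removed. The two boundary terms there cancel up to $O(\eta^{1/2})$, and $\eta\to0$ gives the claim.

Now differentiate Eq. (4.4) with respect to $\ell$ and integrate by parts in $\zeta$. There are no boundary terms, because $\psi_j$ is bounded and $\partial_\ell\psi_j$ vanishes at both ends. Thus

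$$
\Omega'=\frac2\pi\int_{-1}^0\big(\partial_\ell\psi_1\,\partial_\zeta\psi_2-\partial_\ell\psi_2\,\partial_\zeta\psi_1\big)\,d\zeta .
$$

On this interval $\omega/\rho=e^V$. Inserting Eq. (4.5) turns Eq. (4.3) into Eq. (2.5), which completes the derivation of the main result.

### B. The geometric mean and the limiting forms

We have $\int_0^\infty k_\ell(x)\ln x\,dx=[\ln y]_\ell=-\ln(1+\ell)$, and $\Delta\ln(1+\ell)=1$. Equations (3.7) and (3.4) therefore give

$$
\langle\ln x\rangle=-\int_0^\infty\Omega\,d\ell=-\frac12\int\mu\,\Pi\,t\,d^3\lambda,
\qquad t=\tfrac12(\lambda_1+\lambda_2)-\lambda_0 .
\tag{4.6}
$$

The first form yields Eq. (2.7) on integrating by parts. The second gives the sign and the monotonicity, since $\Pi$ decreases strictly with $g$ and $\gamma$. For $g=0$ we have $\Pi=e^{-\gamma t}$. The form-factor expression then follows from Efetov's representation [18], which in these variables reads $\tfrac12\int\mu\,t^2h(t)\,d^3\lambda=\int_0^\infty\mathcal F(t)h(t)\,dt$.

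For $\bar g\to\infty$, let $\mu_0\ge\mu$ be the weight $\mu$ with the three factors $1+\lambda_\alpha$ replaced by $1$. It is homogeneous of degree $-3$, and Eq. (A1) gives $\int\mu_0h(t)\,d^3\lambda=4\int_0^\infty h(t)\,dt/t$. The region $\lambda_0<-1/2$ contributes $O(\bar g^{-2})$ to Eq. (4.6). Elsewhere $\Pi\le e^{-\bar gt/2}$.

Rescaling all $\lambda_\alpha$ by $1/\bar g$, dominated convergence shows that the measure $\bar g\,\Omega\,d\ell$ tends to a point mass $2$ at $\ell=0$. At that point $\Delta k_\ell=(4/\pi)\,\mathrm{Re}\,(1-ix)^{-3}$. This proves Eq. (2.8).

For efficient barriers put $\ell=L/\epsilon$ and $q=k/\epsilon$. By Eq. (3.4), $\Omega/\Omega_0$ is an average of $\Pi$ over a probability measure. For large $\ell$ its density in $\lambda_0,\lambda_2$ and $b=\ell/\lambda_1$ is bounded by a constant times

$$
\frac{|\lambda_0|(1+\lambda_0)}{\sqrt{\lambda_2(1+\lambda_2)}\,(\lambda_2-\lambda_0)^2}\;
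\sqrt{\frac b{1-b}}\;\frac1{\sqrt{1-\lambda_2/\ell}} .
$$

It converges pointwise to a constant times the first two factors, and the region $\lambda_2>\ell/2$ has weight $O(\ell^{-2})$. So $\lambda_0$ and $\lambda_2$ stay of order one, while $b$ acquires the Beta$(3/2,1/2)$ law. It follows that

$$
\Omega/\Omega_0\to\big\langle\varphi(2L/b)\big\rangle_b,
\qquad \varphi(k)=e^{-\gamma_0k/4-g_0k^2/4}.
\tag{4.7}
$$

For $k\ge0$, $\varphi$ is the characteristic function of $\gamma_0\mathcal C/4+\sqrt{g_0/2}\,\mathcal N$.

In Eq. (3.6), $\xi=qy$ tends to $k/(4L\cos^2\theta)$, with $\theta=\phi/2$. The positive measure $\Omega_0\,\xi^2e^{-\xi}\,d\ell\,d\phi/2\pi$ has mass $1-e^{-q}$, because $F=1$ when $\Omega=\Omega_0$. Its density in $(L,\phi)$ converges pointwise to that of the probability measure $\xi e^{-\xi}d\xi\,d\phi/2\pi$. By Scheffé's lemma,

$$
F(k/\epsilon)\to\Big\langle\varphi\Big(\frac{k}{2\xi b\cos^2\theta}\Big)\Big\rangle .
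\tag{4.8}
$$

The product of independent Gamma$(2)$ and Beta$(3/2,1/2)$ variables is Gamma$(3/2)$. Hence $2\xi b$ has the law of $\chi_3^2$, which proves Eq. (2.9).

### C. General networks

Make the replacement (4.1) for every coupling of a network. At fixed $M$, the law of $(K_+,K_-)$ converges as $N\to\infty$, since $K_\pm$ are rational functions of finitely many independent matrices $\mathcal K$. The approximation is uniform in $N$, so the limit exists for the Gaussian network as well. The invariance (3.2) holds conditionally on the other blocks, and it survives these limits.

Put $R=S_+\overline{S_-}$. For $|S_\pm|<1$, with $X=(K_+-\overline{K_-})/2$,

$$
-iX=\frac{1-R}{(1+S_+)(1+\overline{S_-})}.
$$

By the binomial series, the average of $(-iX)^s$ over the common phase is $(1-R)^s\,{}_2F_1(s,s;1;R)$. Euler's transformation shows that this is unchanged under $s\to1-s$. For $0<s<1$ the singularities $|1+S_\pm|^{-s}$ are integrable, so the equality extends to $|S_\pm|=1$. There $X$ is real and $\mathrm{Re}(-iX)^s=x^s\cos(\pi s/2)$. This proves Eq. (2.11).

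For Eq. (2.12), condition on the rest of the network. Then $w^\pm=-\epsilon\mathcal K^\pm/4M$, where $\mathcal K^\pm$ is the resolvent of the rest on the $M$ channels, multiplied by $D_2/D$. Equation (3.6) holds with $\Pi$ replaced by its average.

By Appendix B, $M^{-1}\mathrm{Tr}\,\mathcal K^\pm$ and $M^{-1}\|\mathcal K^\pm\|_2$ are bounded in probability, uniformly in $M$. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Therefore

$$
T=1-Z^+\overline{Z^-}=-\frac{i\epsilon}{2M}(\mathcal K^+-\mathcal K^-)+O(\epsilon^2),
$$

with the error measured in trace norm.

For fixed $\lambda_0$ and $\lambda_2$, the determinants $\det(1+\lambda_{0,2}T)$ tend to $1$. For fixed $\epsilon\lambda_1$, the error term can be dropped from $\det(1+\lambda_1T)$, because $\ln\det$ is Lipschitz in trace norm on matrices with Hermitian part at least $1$. What remains of $\Pi$ is

$$
\det\Big[1-\frac{i\epsilon\lambda_1}{2M}(\mathcal K^+-\mathcal K^-)\Big]^{-1/2}
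=\Big\langle\exp\Big[\frac{i\epsilon\lambda_1}{4}\,h^T(\mathcal K^+-\mathcal K^-)h\Big]\Big\rangle_h ,
$$

where $h$ has $M$ Gaussian components of variance $1/M$.

By orthogonal invariance the quadratic form has the law of $2|h|^2X'$, where $X'$ is the signed version of $x'$. Also $|h|\to1$ as $M\to\infty$. Since $|\Pi|\le1$, Eqs. (4.7) and (4.8) now hold with $\varphi(k)=\langle e^{ikX'/4}\rangle$. This proves Eq. (2.12).

## V. Conclusion

Equation (2.6) gives the splitting distribution of both barrier ensembles of Ref. [4] at every barrier strength. The shape is fixed by $g$ and $\gamma$, which follow from the classical fluxes, and the forbidden process sets only the scale $\delta_0$. The independent-level picture gives the correct power-law tails. It does not give the correct law for typical splittings behind an efficient barrier.

These are statements about the random matrix model, and we have not compared them with data for a dynamical system. Equation (2.11) is the simplest basis for such a comparison. It needs no knowledge of the barriers, and the estimates of $\delta_0$ obtained from different values of $s$ must agree.

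## Appendix A: The triple integral

Equation (3.3) is an integrated, equal-energy form of the formula of Ref. [10]. We prove it directly, for complex $T_c$.

Substituting $\lambda_j=|\lambda_0|\tan^2(\phi_j/2)$ gives

$$
|\lambda_0|\int\mu_0\,d\lambda_1d\lambda_2=\frac12\int_0^\pi\!\!\int_0^\pi|\cos\phi_1-\cos\phi_2|\,d\phi_1d\phi_2=4 .
\tag{A1}
$$

The same scaling gives $\int\mu_0\min(1,|\lambda|)\,d\lambda_1d\lambda_2=O(|\lambda_0|^{-1/2})$. The right side of Eq. (3.3) is therefore a symmetric analytic function of the $R_c=1-T_c$ for $|R_c|<1$. It vanishes at $R=0$.

We use two classical facts about the hypergeometric function of a $d\times d$ matrix argument.

1. The Faraut–Korányi expansion and its orthogonality relations [19] give, for the COE,
$$\big\langle\det(1+ZU)^{-a}\,\overline{\det(1+Z'U)}^{\,-b}\big\rangle={}_2F_1\big(a,b;\tfrac{d+1}2;Z\overline{Z'}\big).$$

2. This function is the unique symmetric solution, analytic and equal to $1$ at $R=0$, of Muirhead's system [20]. With $\partial_i=\partial/\partial T_i$, the system is $\mathcal D_if+(a+b)(1-T_i)\partial_if=abf$, where
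$$\mathcal D_i=T_i(1-T_i)\partial_i^2-T_i\partial_i+\frac12\sum_{j\ne i}\frac{T_j}{T_i-T_j}\big[(1-T_i)\partial_i-(1-T_j)\partial_j\big].$$

The left side of Eq. (3.3) is the coefficient of $ab$ in this function, so it solves $\mathcal D_i\Phi=1$. By uniqueness at $a=b=0$, it is enough to show that the right side solves the same equations.

Put $m_0=-1$ and $m_1=m_2=1/2$. Then

$$
\Pi=\prod_{c,\alpha}(1+T_c\lambda_\alpha)^{-m_\alpha},\qquad
\mu=\prod_\alpha|\lambda_\alpha(1+\lambda_\alpha)|^{-m_\alpha}\prod_{\alpha<\alpha'}|\lambda_\alpha-\lambda_{\alpha'}|^{4m_\alpha m_{\alpha'}} .
$$

Fix $i$, write $T=T_i$, and define

$$
a_\alpha=\frac{\lambda_\alpha}{1+T\lambda_\alpha},\qquad
\beta_\alpha=(1+\lambda_\alpha)a_\alpha,\qquad
s_k=\sum_\alpha m_\alpha a_\alpha^k .
$$

We have $\partial_i\ln\Pi=-s_1$ and $\partial_i^2\ln\Pi=s_2$. The $j$th term of the sum in $\mathcal D_i$, applied to $\ln\Pi$, gives $\sum_\alpha\beta_\alpha m_\alpha T_j/(1+T_j\lambda_\alpha)$. Hence

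$$
2\mathcal D_i\Pi=-\sum_\alpha\beta_\alpha\frac{\partial\Pi}{\partial\lambda_\alpha}+E\,\Pi,
\qquad E=T(1-T)(2s_1^2+s_2)+Ts_1 .
$$

The divided differences of $\beta$ with respect to $\lambda$ are $\beta_{\alpha\alpha'}=1+(1-T)(a_\alpha+a_{\alpha'}-Ta_\alpha a_{\alpha'})$. Using $\sum m_\alpha=0$ and $1-2m_\alpha^2=m_\alpha$, we find

$$
\frac1\mu\sum_\alpha\frac{\partial(\mu\beta_\alpha)}{\partial\lambda_\alpha}
=2\sum_{\alpha,\alpha'}m_\alpha m_{\alpha'}\beta_{\alpha\alpha'}+\sum_\alpha m_\alpha\beta_{\alpha\alpha}-(2-T)s_1=-E .
$$

So $\mu\,\mathcal D_i\Pi=-\tfrac12\sum_\alpha\partial(\mu\beta_\alpha\Pi)/\partial\lambda_\alpha$ is a divergence.

Integrate it over $\lambda_0<-\eta$. The flux vanishes on every face except $\lambda_0=-\eta$. On that face, Eq. (A1) and dominated convergence give $\int\mu\beta_0\Pi\,d\lambda_1d\lambda_2\to-4$ as $\eta\to0$. Therefore $\tfrac12\int\mu\,\mathcal D_i\Pi\,d^3\lambda=1$, as required.

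## Appendix B: Replacing a Gaussian barrier by channels

We use Lindeberg's replacement method. Write each Gaussian coupling as a sum of $M$ independent, identically distributed Gaussian matrices. Exchange these one at a time for the terms in Eq. (4.1).

At every stage $\mathcal H^\pm=\mathcal H_0+\mathcal W$, where $\mathcal H_0$ is the direct sum of the GOE blocks and $\mathcal W$ is independent of it. The matrix $\mathcal W$ is a sum of $O(M)$ independent centered terms with Hilbert–Schmidt norms of order $M^{-1/2}$. All moments of $\|\mathcal W\|_2$ are therefore bounded uniformly in $M$ and $N$.

Let $G=(\mathcal H^\pm-z)^{-1}$, let $P_a$ project on block $a$, and put $\tau_a=N^{-1}\mathrm{Tr}\,P_aG$.

**1. Small changes of energy.** We use Theorem 2 of Ref. [21]. For a direct sum of independent GOE blocks plus any fixed real symmetric matrix, the mean number of eigenvalues in an interval $I$ is at most $CN|I|$. The constant does not depend on the fixed matrix.

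A level therefore lies within $\kappa/N$ of zero with probability $O(\kappa)$. The other levels contribute $O(1/\kappa)$ to the mean of $N^{-2}\|G(0)\|_2^2$. So this quantity is bounded in probability, and so is $N^{-1}|G(0)u|^2$.

If no level lies within $\kappa/N$ and $|z|\le\eta/N\le\kappa/2N$, then

$$
|K(z)-K(0)|\le\frac{2\eta}{N}|G(0)u|^2,\qquad
|\tau_a(z)-\tau_a(0)|\le\frac{2\eta}{N^2}\|G(0)\|_2^2 .
$$

Both differences tend to zero in probability with $\eta$, uniformly in $M$ and $N$. It thus suffices to compare the ensembles at $z=i\eta/N$ with $\eta$ fixed.

The same bound justifies the first step of Sec. III. With high probability $z+\tfrac12\delta_0K(z)$ is increasing on the real interval $|z|\le\eta/N$. Since $N\delta_0\to0$ and $K(0)$ is bounded in probability (step 2), it has exactly one root there, equal to $-\tfrac12\delta_0[K(0)+o(1)]$.

**2. Moment bounds at $z=i\eta/N$.** Let $\tau=1+\sum|\tau_a|$, summed over blocks and sectors. The identity $G^\dagger G=(N/\eta)\,\mathrm{Im}\,G$ gives $\|G\|_2^2\le N^2\tau/\eta$. Also $\|G\|\le N/\eta$. For any product of $k\ge2$ resolvents or their conjugates, with block projectors inserted, it follows that

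$$
N^{-k}|\mathrm{Tr}\,G\cdots G|\le\eta^{1-k}\tau,\qquad
N^{1-k}|u^TG\cdots Gu|\le\eta^{1-k}\max_\pm|K_\pm| .
\tag{B1}
$$

Multiply the identity $N^{-1}\mathrm{Tr}\,P_a(\mathcal H_0+\mathcal W-z)G=N^{-1}\mathrm{Tr}\,P_a$ by $\overline{\tau_a}^{\,2}|\tau_a|^{2n}$ and average. Gaussian integration by parts in $\mathcal H_0$ produces a nonzero constant times $\langle|\tau_a|^{2n+4}\rangle$. Its other terms contain the traces in Eq. (B1) with $k=2,3$. Since $N^{-1}|\mathrm{Tr}\,P_a\mathcal WG|\le\|\mathcal W\|_2(\tau/\eta)^{1/2}$, we get

$$
\big\langle|\tau_a|^{2n+4}\big\rangle\le C_{n,\eta}\,\big\langle(1+\|\mathcal W\|_2)\,\tau^{2n+3}\big\rangle .
$$

Summing over $a$ and applying Hölder's inequality bounds every moment of $\tau$, uniformly in $M$ and $N$.

Consider a matrix element of $G$ between any two of the vectors $u,e,e'$, taken independent of $G$. Its conditional mean is $0$ or some $\tau_a$, and its fluctuations are of order $\|G\|_2/N$. So its moments are bounded too. With step 1, this shows that $K_\pm(0)$ and $\tau_a(0)$ are bounded in probability. It also gives the bounds used in Sec. IV C, because the conditional mean squares of $M^{-1}\mathrm{Tr}\,\mathcal K^\pm$ and $M^{-1}\|\mathcal K^\pm\|_2$ are at most $C(|\tau_a(0)|^2+N^{-2}\|G(0)\|_2^2)$.

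**3. One exchange.** Let $f(K_+,K_-)$ be bounded, with bounded derivatives up to fourth order. Remove the term to be exchanged, and let $\nu=O(1/M)$ be its parameter in Eq. (4.1). Let $\nu\mathcal Lf$ be half the second derivative of $f$ with respect to the matrix, contracted with the covariance of that term. This expression is the same for both versions of the term.

For the Gaussian version, the heat equation shows that adding it changes $\langle f\rangle$ by

$$
\nu\langle\mathcal Lf\rangle+\int_0^\nu(\nu-s)\,\langle\mathcal L^2f\rangle_s\,ds,
$$

where the subscript means that a Gaussian term with parameter $s$ is present. Each application of $\mathcal L$ supplies two derivatives and a factor $N^{-2}$. So $\mathcal L^2f$ is a finite sum of derivatives of $f$ times products of the $\tau_a$ and the normalized quantities in Eq. (B1). By step 2 the integral is $O(\nu^2)$.

For the finite-rank version, the new $K_\pm$ are rational functions of $\sqrt\nu$ and of the matrix elements of $G$ among $u,e,e'$. Let $\Xi$ be one plus the largest modulus of these elements. When $\sqrt\nu\,\Xi$ is below a small constant, the Taylor remainder after second order is at most $C\nu^{3/2}\Xi^6$. Otherwise the same bound holds because $f$ is bounded. The first-order term has mean zero, so $\langle f\rangle$ changes by $\nu\langle\mathcal Lf\rangle+O(\nu^{3/2})$.

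Each exchange thus costs $O(M^{-3/2})$, and all of them together cost $O(M^{-1/2})$, uniformly in $N$. Letting $M\to\infty$ and then $\eta\to0$ completes the proof.
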